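\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\lap}{\nabla^{2}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dettwo}{\operatorname{det}_2}

\title{Global Convergence of an Inverse Scattering Series for Diffuse Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an inverse scattering series for diffuse waves that converges to the true absorption whenever the absorption is bounded. No smallness condition, a priori bound or finite-dimensional model is needed. The terms are explicit polynomials in the scattering data, built from determinants. The partial sum of degree $d$ has $H^{-1}$ error $O(d^{-1/2})$ in three dimensions and $O(d^{-1}\log^4 d)$ in two. We also estimate the effect of noise and obtain a closed inversion formula in the plane.
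\end{abstract}

\maketitle

\section{Introduction}

In optical tomography one seeks the absorption $\eta$ inside a highly scattering body from the response $\phi$ of boundary detectors to boundary sources~\cite{Arridge}. The dependence of $\phi$ on $\eta$ is nonlinear, and its inversion is severely ill-posed. One approach, which originates in quantum scattering~\cite{JostKohn} and was developed for diffuse waves in~\cite{MOS}, is to expand $\eta$ in tensor powers of the data:
\begin{equation}
\label{classical}
\eta=\K_1\phi+\K_2\,\phi\otimes\phi+\K_3\,\phi\otimes\phi\otimes\phi+\cdots .
\end{equation}
Here $\K_1$ is a regularized inverse of the linearized forward operator $K_1$, and the other coefficients are found recursively.

Moskow and Schotland~\cite{MS} proved that (\ref{classical}) converges when $\K_1$ and the data are small. They bounded the distance from its sum to $\eta$ by a multiple of $\|(I-\K_1K_1)\eta\|$, and noted that the two results are in conflict. The error tends to zero only if the regularization is removed, and convergence is then lost. Hoskins and Schotland~\cite{HS} dispensed with the smallness of $\K_1$, but their radius of convergence still shrinks to zero as $\|\K_1\|$ grows. Series reversion has been justified locally on finite-dimensional spaces~\cite{GH}, and for certain nonlinear equations large coefficients can be reached by weakening the sources~\cite{MMS}. To our knowledge, no explicit series has been shown to recover a general absorption, even a small one, and there has been no estimate of how many orders in the data a given accuracy requires.

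In this paper we construct such a series and prove that it converges globally. Its partial sums are polynomials
\begin{equation}
\label{partial}
\eta_N(\phi)=\sum_{j=1}^{d_N}\K_j^{(N)}\,\phi\otimes\cdots\otimes\phi
\end{equation}
whose coefficients depend only on the background medium and the geometry. For every bounded absorption, of any contrast, the $H^{-1}$ error of the partial sum of degree $d$ is $O(d^{-1/2})$ in three dimensions and $O(d^{-1}\log^4d)$ in two. Thus the order of the series needs to grow only algebraically with the accuracy, although the inverse map is no better than logarithmically continuous~\cite{Alessandrini,Mandache}. The coefficients in (\ref{partial}) are not those of~\cite{MS}, and they change with $N$. We show that such a change is unavoidable.

Global reconstruction by other means is well known. In three dimensions it is due to Nachman~\cite{Nachman} and Novikov~\cite{Novikov}, following Faddeev~\cite{Faddeev} and Sylvester and Uhlmann~\cite{SU}; a regularized version is given in~\cite{KR}. In the plane it is due to Bukhgeim~\cite{Bukhgeim}; see~\cite{CW,Feiz} for recent results on rough potentials. These methods are our starting point. Each requires the solution of a linear system built from the data, and the available bound on its condition number is exponential in the resolution. Expanding the inverse in a geometric series would therefore take exponentially many terms. We use Cramer's rule instead, and add two ingredients. The first is the asymptotic behavior of the determinant of the system, with an error that tends to zero. The second is a recursion over scales, which uses this behavior to replace division by the determinant with multiplication by a polynomial of comparable degree. Determinants of Faddeev's equation appear in~\cite{HN}, and the reduction of volume determinants to the boundary is in the spirit of~\cite{JostPais,GMZ}.

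Section~2 relates the data to a family of finite determinants. Section~3 constructs the series in three dimensions and contains the main results on its convergence and stability. Section~4 treats two dimensions, where the absorption turns out to be the Laplacian of the logarithm of a single determinant, as in Dyson's one-dimensional formula~\cite{Dyson}. Propagating scalar waves are considered in Section~5.

\section{Forward Problem}

Let $\Omega\subset\R^n$, with $n=2$ or $3$, be a bounded domain with smooth boundary. Away from sources, the energy density of a diffuse wave obeys
\begin{equation}
\label{diffusion}
-\lap u+k^2(1+\eta)u=0 \ \text{ in }\Omega , \qquad u+\ell\,\nu\cdot\nabla u=0 \ \text{ on }\partial\Omega ,
\end{equation}
where $k,\ell>0$ and $\nu$ is the outward normal. Let $B_a\subset B_b\subset\Omega$ be closed balls of radii $a<b$ centered at the origin. For $M\ge1$, let $\A_M$ be the set of measurable $\eta$ supported in $B_a$ with $-1\le\eta\le M$. We put $q=k^2\eta$.

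The letter $A$, with or without a subscript, denotes positive constants that depend only on $\Omega,a,b,k,\ell$. The constants $C$ and $c$, those implied by $O(\cdot)$, and the meaning of ``large'' may also depend on $M$. All estimates are uniform in $\eta\in\A_M$. Kernels are regarded as operators on $L^2(B_a)$ unless we say otherwise, with operator norm $\|\cdot\|$ and Hilbert--Schmidt norm $\|\cdot\|_\HS$. We write $\langle v,w\rangle=\int vw$ and $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$. Sobolev norms are taken on $\R^n$.

Let $G_\eta$ be the Green's function of (\ref{diffusion}), and let $G$ be the one for $\eta=0$. Since $n\le3$, $G$ is Hilbert--Schmidt. Since $1+\eta\ge0$, the norm of $G_\eta$ is at most the reciprocal of the first Robin eigenvalue of $-\lap$. The resolvent identity gives $(I+qG)^{-1}=I-qG_\eta$. Hence this inverse and the operator
\[
T=(I+qG)^{-1}q
\]
have norm at most $C$. The scattering data are
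\begin{equation}
\label{data}
\phi(x_1,x_2)=(G-G_\eta)(x_1,x_2)=\langle G(x_1,\cdot),T\,G(\cdot,x_2)\rangle , \qquad x_1,x_2\in\partial\Omega .
\end{equation}
We write $\phi[\eta]$ when the absorption must be named, and measure data in the norm of $L^2(\partial\Omega\times\partial\Omega)$. The Born series results from expanding $T=q-qGq+\cdots$ in (\ref{data}).

We first extract a finite matrix from the data. Call $u$ a \emph{background solution} if $-\lap u+k^2u=0$. For each real spherical harmonic $Y$ of degree $l$ there is a background solution $w_l(|x|)Y(x/|x|)$ on $\R^n$, where
\begin{equation}
\label{radial}
w_l(r)=r^l\sum_{j\ge0}\frac{(kr/2)^{2j}}{j!\,(l+n/2)_j} .
\end{equation}
Let $u_1,\dots,u_m$ be these solutions for $l\le L$, chosen orthonormal in $L^2(B_a)$, and let $\Pi$ be the orthogonal projection onto their span. Then $m\le AL^{n-1}$.

The ratio $w_l(r)/r^l$ is increasing and lies between $1$ and $\cosh kr$. The component of degree $l$ of a function on the sphere is bounded by $2l+1$ times the supremum of the function. It follows that, if $u$ is continuous on $B_b$ and is a background solution in its interior, then
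\begin{equation}
\label{truncation}
\sup_{B_a}|u-\Pi u|\le\sum_{l>L}(2l+1)(a/b)^l\,\sup_{B_b}|u|\le Ae^{-L/A}\sup_{B_b}|u| .
\end{equation}
By Green's formula, $u_r(y)=\int_{\partial\Omega}G(y,x)f_r(x)\,dx$, where $f_r=\nu\cdot\nabla u_r+u_r/\ell$. By (\ref{radial}), $\|f_r\|_{L^2(\partial\Omega)}\le e^{AL}$. Therefore
\begin{equation}
\label{Tmatrix}
\sT_{rs}=\int_{\partial\Omega\times\partial\Omega}f_r(x_1)\phi(x_1,x_2)f_s(x_2)\,dx_1dx_2
\end{equation}
is the matrix of $\Pi T\Pi$. An error of size $\delta$ in $\phi$ changes $\sT$ by at most $e^{AL}\delta$ in trace norm.

Next we compare $G$ with other Green's functions. Suppose that for large $\tau$ we have a kernel $\Gamma=G+S$ on $B_b\times B_b$, independent of $\eta$, with the following properties.
\begin{itemize}
\item[(H1)] $S$ is continuous, is a background solution in each variable, and $|S|\le e^{A_0\tau}$.
\item[(H2)] $\Gamma(x,y)=e^{\tau\varphi(x)}g(x,y)e^{-\tau\varphi(y)}$, where $|\varphi|\le A_0$ and $\|g\|_\HS\to0$ as $\tau\to\infty$.
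\end{itemize}
Let $\sS$ be the matrix of $\Pi S\Pi$. For background solutions $v$ and $w$, let $\mathsf v$ and $\mathsf w$ be the coefficient vectors of $\Pi v$ and $\Pi w$. Define
\begin{equation}
\label{def_D}
D=\det(I+\sT\sS) , \qquad \Theta(v,w)=\mathsf v^t(I+\sT\sS)^{-1}\sT\,\mathsf w .
\end{equation}
By Cramer's rule, $D$ and $D\Theta$ are polynomials in the data of degree at most $m$.

We use the regularized determinant $\dettwo$~\cite[Ch.~9]{Simon}. It is invariant under similarity and equals $\det(I+K)e^{-\tr K}$ when $K$ has finite rank. For Hilbert--Schmidt operators it satisfies $|\dettwo(I+K)|\le\exp(\frac12\|K\|_\HS^2)$ and
\begin{equation}
\label{product}
\dettwo\big((I+K)(I+K')\big)=\dettwo(I+K)\,\dettwo(I+K')\,e^{-\tr KK'} .
\end{equation}
If $\|K\|\le1/2$, the series for its logarithm gives $|\log\dettwo(I+K)|\le\|K\|_\HS^2$. Applying (\ref{product}) to $I+qG$ and its inverse, we find that
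\[
\beta_0=1/\dettwo(I+qG) \quad\text{satisfies}\quad C^{-1}\le|\beta_0|\le C .
\]

\begin{lemma}
\label{lem_det}
Assume \textup{(H1)} and \textup{(H2)}. There are constants $A_1$ and $A_2$ with the following property. Let $\tau$ be large, let $L=\lceil A_1\tau\rceil$, and let $\sT$ be computed from any $\tilde\phi$ with $\|\tilde\phi-\phi\|\le e^{-A_2\tau}$. Then
\begin{equation}
\label{D_formula}
D=\beta_0\exp\Big(\int q(x)S(x,x)\,dx+O\big(\|g\|_\HS^2+e^{-\tau}\big)\Big) .
\end{equation}
If $v$ and $w$ are background solutions bounded by $e^{A_0\tau}$ on $B_b$, then
\begin{equation}
\label{Theta_formula}
\Theta(v,w)=\langle v,(I+q\Gamma)^{-1}qw\rangle+O(e^{-\tau}) .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\tilde\phi=\phi$. Put $S_L=\Pi S\Pi$ and $\Gamma_L=G+S_L$. Then
\begin{equation}
\label{factor}
I+q\Gamma_L=(I+qG)(I+TS_L) .
\end{equation}
We have $\det(I+TS_L)=D$ and $\tr(TS_L)+\tr(qGTS_L)=\tr(qS_L)$. Hence (\ref{product}) gives
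\begin{equation}
\label{exact}
D=\beta_0\,\dettwo(I+q\Gamma_L)\,e^{\tr(qS_L)} .
\end{equation}
Applying (\ref{truncation}) in each variable, we obtain $|S-S_L|\le Ae^{A_0\tau-L/A}$ on $B_a\times B_a$. So $g_L=e^{-\tau\varphi}\Gamma_Le^{\tau\varphi}$ differs from $g$ by at most $Ae^{3A_0\tau-L/A}$ in Hilbert--Schmidt norm. Since $\dettwo(I+q\Gamma_L)=\dettwo(I+qg_L)$, formula (\ref{D_formula}) follows from (\ref{exact}) once $A_1$ is large enough.

By the same conjugation, $I+q\Gamma$ and $I+q\Gamma_L$ have inverses of norm at most $2e^{2A_0\tau}$. From (\ref{factor}) and the identity $\Pi(I+TS_L)=(I+\Pi TS_L)\Pi$, the matrix of $\Pi(I+q\Gamma_L)^{-1}q\Pi$ is $(I+\sT\sS)^{-1}\sT$. Thus
\[
\Theta(v,w)=\langle\Pi v,(I+q\Gamma_L)^{-1}q\,\Pi w\rangle .
\]
Replacing $\Pi v$, $\Pi w$ and $\Gamma_L$ by $v$, $w$ and $\Gamma$ changes this by at most $Ce^{7A_0\tau-L/A}$. This proves (\ref{Theta_formula}), after increasing $A_1$.

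Now let $\sT$ be replaced by $\sT+\mathsf E$. The matrix $\mathsf R=(I+\sT\sS)^{-1}=I-(I+\sT\sS)^{-1}\sT\sS$ has norm at most $Ce^{3A_0\tau}$, and
\[
I+(\sT+\mathsf E)\sS=(I+\sT\sS)(I+\mathsf R\mathsf E\sS) .
\]
Hence $\log D$ and $\Theta$ change by at most $Ce^{A\tau}$ times the trace norm of $\mathsf E$, provided that this product is small. It remains to choose $A_2$ large enough.
\end{proof}

From now on $L=\lceil A_1\tau\rceil$, and we say that $\tilde\phi$ is \emph{$\tau$-accurate} if $\|\tilde\phi-\phi\|\le e^{-A_2\tau}$. Until Section~5 all data are real.

\section{Inverse Scattering Series}

We begin by explaining why the coefficients in (\ref{partial}) have to depend on $N$. No fixed power series with bounded coefficients and a positive radius of convergence recovers even one linear functional of a small absorption.

\begin{proposition}
\label{nogo}
Let $F$ be a $C^2$ function on a neighborhood of zero in $L^2(\partial\Omega\times\partial\Omega)$, and let $h\in L^1(B_a)$. If $F(\phi[\eta])=\int qh$ for all smooth $\eta$ supported in $B_a$ with small supremum, then $h=0$.
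\end{proposition}

\begin{proof}
Let $\Psi(x,y)$ be the symmetrization of $G(\cdot,x)\otimes G(\cdot,y)$. It is a continuous function on $B_a\times B_a$ with values in the data space, and
\[
\phi[t\eta]=t\int q(x)\Psi(x,x)\,dx-t^2\iint q(x)G(x,y)q(y)\Psi(x,y)\,dxdy+O(t^3) .
\]
The functions $\gamma_1(x,y)=F'(0)\Psi(x,y)$ and $\gamma_2(x,y)=\frac12F''(0)[\Psi(x,x),\Psi(y,y)]$ are continuous and symmetric. The terms of order $t$ give $h(x)=\gamma_1(x,x)$. Those of order $t^2$ give $G\gamma_1=\gamma_2$ off the diagonal. Since $G$ tends to infinity at the diagonal, $\gamma_1(x,x)=0$.
\end{proof}

We now take $n=3$ and choose $\Gamma$ to be Faddeev's Green's function. Fix a unit vector $\omega$ and $\tau>k$. Write $x-y=t\omega+x'$ with $x'\perp\omega$, and for $p\perp\omega$ put $\lambda=\sqrt{|p|^2+k^2}$. The free Green's function is
\[
G_{\rm free}=\frac{e^{-k|x-y|}}{4\pi|x-y|}=\frac1{4\pi^2}\int_{\omega^\perp}\frac{e^{-\lambda|t|}}{2\lambda}\,e^{ip\cdot x'}dp .
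\]
For $\lambda<\tau$ we subtract $e^{\lambda t}/2\lambda$ from the factor $e^{-\lambda|t|}/2\lambda$. The result is
\begin{equation}
\label{faddeev}
\Gamma=G_{\rm free}-\frac1{4\pi}\int_k^\tau e^{\lambda t}J_0\big(\sqrt{\lambda^2-k^2}\,|x'|\big)\,d\lambda ,
\end{equation}
where $J_0$ is the Bessel function. Property (H1) is evident, and
\begin{equation}
\label{diagonal3}
S(x,x)=(G_{\rm free}-G)(x,x)-\frac{\tau-k}{4\pi} .
\end{equation}

Let $\varphi(x)=\omega\cdot x$. The Fourier transform of $g=e^{-\tau t}\Gamma$ with respect to $x'$ is
\[
g_p(t)=-e^{-\tau t}\,\frac{\sinh\lambda t}{\lambda}\,\mathbf 1_{t>0} \quad (\lambda<\tau), \qquad
g_p(t)=\frac{e^{-\tau t-\lambda|t|}}{2\lambda} \quad (\lambda>\tau) .
\]
Therefore
\begin{equation}
\label{modes}
|g_p(t)|\le te^{-\tau t/2}\,\mathbf 1_{t>0} \quad (\lambda\le\tau/2), \qquad
|g_p(t)|\le\frac{e^{-|\lambda-\tau||t|}}{2\lambda} \quad (\lambda\ge\tau/2) .
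\end{equation}
Only $|t|\le2a$ contributes on $B_a\times B_a$. By Plancherel's theorem and Young's inequality,
\begin{align}
\label{op3}
\|g\|&\le\sup_p\|g_p\|_{L^1(-2a,2a)}\le A/\tau , \\
\label{HS3}
\|g\|_\HS^2&\le A\int\|g_p\|^2_{L^2(-2a,2a)}\,dp\le\frac A\tau+A\int_{\tau/2}^\infty\frac{d\lambda}{\lambda(1+|\lambda-\tau|)}\le\frac{A\log\tau}\tau .
\end{align}
Thus (H2) holds, uniformly in $\omega$.

Let $\mathcal C$ be the circle of radius $\rho=\sqrt{\tau^2-k^2}$ about the origin in $\omega^\perp$, with arclength $|dp|$. For $p,p'\in\mathcal C$ we set
\[
\Theta(\omega,p,p')=\Theta\big(e^{-\tau\omega\cdot x-ip'\cdot x},\,e^{\tau\omega\cdot x+ip\cdot x}\big) .
\]
Both arguments are background solutions.

\begin{lemma}
\label{lem3}
For large $\tau$ and $\tau$-accurate data, uniformly in $\omega$,
\begin{equation}
\label{szego3}
D=\beta\exp\big(-\alpha\tau+O(\tau^{-1}\log\tau)\big) ,
\end{equation}
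where $\alpha=\frac1{4\pi}\int q$, and $\beta$ is independent of $\tau$ with $C^{-1}\le|\beta|\le C$. Moreover,
\begin{equation}
\label{amplitude}
\int_{\mathcal C}\int_{\mathcal C}\big|\Theta(\omega,p,p')-\hat q(p'-p)\big|^2\,|dp||dp'|\le C/\tau .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{D_formula}), (\ref{diagonal3}) and (\ref{HS3}). By (\ref{Theta_formula}),
\[
\Theta(\omega,p,p')=\hat q(p'-p)-\hat e_p(p')+O(e^{-\tau}) , \qquad e_p=qg(I+qg)^{-1}q\,e^{ip\cdot x} .
\]
The function $e_p$ is supported in $B_a$, and $\|e_p\|_{L^2}\le C/\tau$ by (\ref{op3}). Let $\chi\in C_0^\infty$ equal one on $B_a$. Then $\hat e_p$ is a constant multiple of $\hat e_p*\hat\chi$, so $|\hat e_p|^2\le A\,|\hat e_p|^2*|\hat\chi|$. The circle meets every unit ball in a set of length at most $2\pi$. Hence $\int_{\mathcal C}|\hat e_p(p')|^2|dp'|\le A\|e_p\|_{L^2}^2$. Integration in $p$ gives (\ref{amplitude}).
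\end{proof}

The expansion $\Theta=\sum_j(-1)^j\mathsf v^t(\sT\sS)^j\sT\mathsf w$ is an inverse series with one diagram in each order. It may diverge, but after multiplication by $D$ it terminates. It remains to divide by $D$. By (\ref{szego3}), the values of $D$ on $\A_M$ spread over an exponentially large range, so a geometric series for $1/D$ would need exponentially many terms. We avoid this by predicting $1/D$ from two coarser scales and correcting the prediction with one step of Newton's method.

The construction applies in both dimensions. Put
\[
\tau_j=9^{j/(n-1)} , \qquad \sigma=2n-2 ,
\]
and let $D_j$ be the determinant for $\tau=\tau_j$. Its degree is at most $A9^j$. When $n=3$ we have $\tau_{j+1}+3\tau_{j-1}=4\tau_j$, so $\alpha$ and $\beta$ cancel in the following ratio, and (\ref{szego3}) gives
\begin{equation}
\label{three_scales}
\frac{D_{j+1}D_{j-1}^{\sigma-1}}{D_j^{\sigma}}=e^{\theta_j} , \qquad |\theta_j|\le C3^{-j/2} , \qquad \big|\log|D_j|\big|\le C3^j .
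\end{equation}
Given $N$, let $j_0=\lfloor\log_9N\rfloor$ and $\kappa=e^{N/50}$. Define
\begin{align}
\label{start}
Q_{j_0}&=\frac{\overline{D_{j_0}}}{\kappa^2}\sum_{0\le r<N\kappa^4}\Big(1-\frac{|D_{j_0}|^2}{\kappa^2}\Big)^r , \\
\label{newton}
Q_{j+1}&=Y_j(2-Y_jD_{j+1}) , \qquad Y_j=Q_j^\sigma D_{j-1}^{\sigma-1} , \qquad j_0\le j<N .
\end{align}
Since the data are real, these are polynomials in the data. Their definition does not involve $M$.

\begin{lemma}
\label{division}
The degree of $Q_N$ is at most $A9^N$. If $N$ is large and \textup{(\ref{three_scales})} holds for $j_0\le j<N$, then
\[
|1-Q_ND_N|\le C3^{-N} .
\]
\end{lemma}

\begin{proof}
We have $\deg Q_{j_0}\le AN^2e^{0.08N}$. Since $\sigma\le4$, we also have $\deg Q_{j+1}\le8\deg Q_j+A9^j$. As $8e^{0.08}<9$, it follows that $\deg Q_N\le A9^N$.

Put $\epsilon_j=|1-Q_jD_j|$. For large $N$ we have $|\log|D_{j_0}||\le C\sqrt N\le\log\kappa$, so
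\[
\epsilon_{j_0}\le(1-\kappa^{-4})^{N\kappa^4}\le e^{-N} .
\]
For large $N$ we also have $|\theta_j|\le1/100$ when $j\ge j_0$. Now
\[
1-Q_{j+1}D_{j+1}=(1-Y_jD_{j+1})^2 , \qquad Y_jD_{j+1}=(Q_jD_j)^\sigma e^{\theta_j} .
\]
If $\epsilon_j\le1/400$, these identities give
\[
\epsilon_{j+1}\le(5\epsilon_j+2|\theta_j|)^2\le\tfrac18\epsilon_j+8|\theta_j|^2\le1/400 .
\]
By induction this holds for $j_0\le j<N$. Since $|\theta_j|^2\le C3^{-j}$, we obtain $\epsilon_N\le C3^{-N}$.
\end{proof}

We can now define the series in three dimensions. Let $\tau=\tau_N=3^N$. For $0<|\xi|<2\rho$ and a unit vector $\omega\perp\xi$, put
\[
p=-\frac\xi2+\sqrt{\rho^2-|\xi|^2/4}\ \,\omega\times\frac\xi{|\xi|} .
\]
Then $p$ and $p+\xi$ lie on $\mathcal C$. Define
\begin{equation}
\label{def_eta}
k^2\hat\eta_N(\xi)=\frac1{2\pi}\int_{S^2\cap\xi^\perp}Q_N(\omega)\,D_N(\omega)\,\Theta(\omega,p,p+\xi)\,d\omega ,
\end{equation}
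and let $\hat\eta_N=0$ for $|\xi|\ge2\rho$. For the finitely many $N$ for which these definitions do not make sense, including $N=0$, we put $\eta_N=0$. Since $D_N\Theta$ is a polynomial without constant term, $\eta_N$ has the form (\ref{partial}), with bounded operators $\K_j^{(N)}$ of finite rank. The inverse scattering series is
\begin{equation}
\label{series}
\sum_{N\ge1}\big(\eta_N(\phi)-\eta_{N-1}(\phi)\big) .
\end{equation}

\begin{theorem}[Global convergence]
\label{thm_conv}
Let $n=3$. The polynomial $\eta_N$ has degree at most $A9^N$, and its coefficients depend only on $\Omega,a,b,k,\ell$. For every $M$ there is a constant $C$ such that
\begin{equation}
\label{rate}
\|\eta_N(\phi)-\eta\|_{H^{-1}}\le C3^{-N}
\end{equation}
for all $\eta\in\A_M$ and all $N$. Thus, for every bounded absorption, the series \textup{(\ref{series})} converges absolutely in $H^{-1}$ to $\eta$, and its partial sum of degree $d$ has error $O(d^{-1/2})$.
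\end{theorem}

\begin{proof}
The bound on the degree follows from Lemma~\ref{division}. We prove (\ref{rate}) with $\phi$ replaced by any $\tau_N$-accurate $\tilde\phi$. These data form a bounded set, so it is enough to consider large $N$. They are $\tau_j$-accurate for all $j\le N$. Hence Lemmas~\ref{lem3} and~\ref{division} give $|1-Q_ND_N|\le C/\tau$, uniformly in $\omega$.

Put $\mathcal E(\omega,\xi)=\Theta(\omega,p,p+\xi)-\hat q(\xi)$. For $|\xi|<2\rho$,
\begin{equation}
\label{pointwise}
|k^2\hat\eta_N(\xi)-\hat q(\xi)|^2\le C\int_{S^2\cap\xi^\perp}|\mathcal E|^2d\omega+C\tau^{-2}|\hat q(\xi)|^2 .
\end{equation}
Integrating against $\delta(\xi\cdot\omega)\,d\xi\,d\omega$ in the two possible orders gives
\begin{equation}
\label{fubini}
\int_{|\xi|<2\rho}\int_{S^2\cap\xi^\perp}|\mathcal E|^2d\omega\,\frac{d\xi}{|\xi|^2}
=\int_{S^2}\int_{\xi\perp\omega,\ |\xi|<2\rho}|\mathcal E|^2\frac{d\xi}{|\xi|}\,d\omega .
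\end{equation}
Fix $\omega$. The map $\xi\mapsto(p,p')=(p,p+\xi)$ is injective. Let $\vartheta$ be the polar angle of $p$ and let $\gamma\in(0,\pi)$ be the angle between $p$ and $p'$. Then $|\xi|=2\rho\sin(\gamma/2)$, and the polar angle of $\xi$ is $\vartheta$ plus a function of $\gamma$. Therefore
\[
\frac{d\xi}{|\xi|}=\rho\cos(\gamma/2)\,d\gamma\,d\vartheta\le\frac{|dp||dp'|}\rho .
\]
By (\ref{amplitude}), the quantity (\ref{fubini}) is at most $C/\tau^2$. Finally,
\[
\int_{|\xi|\ge2\rho}|\hat q|^2|\xi|^{-2}d\xi\le C/\tau^2 .
\]
Together with (\ref{pointwise}), these bounds give (\ref{rate}).
\end{proof}

\begin{remark}
\label{rem_L2}
If $\hat\eta_N$ is set to zero for $|\xi|>\tau_N/N^2$, then the series converges to $\eta$ in $L^2$. Indeed, the retained frequencies have $L^2$ error $O(N^{-2})$ by (\ref{rate}), and the discarded part of $\hat\eta$ tends to zero in $L^2$.
\end{remark}

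\begin{remark}
\label{rem_patch}
Theorem~\ref{thm_conv} remains true when the sources and the detectors are confined to two nonempty open subsets of $\partial\Omega$, which may be disjoint. We use Runge approximation, as in~\cite{AU}. Let $\Sigma$ be one of the two sets. Suppose that $w\in L^2(B_a)$ annihilates $\int_\Sigma G(\cdot,x)f(x)\,dx$ for all $f\in L^2(\Sigma)$. Then $Gw$ has zero Cauchy data on $\Sigma$, so it vanishes in the connected set $\Omega\setminus B_a$. Green's formula gives $\langle w,u_r\rangle=0$. Hence the densities in (\ref{Tmatrix}) can be replaced by densities supported in the two sets, with as small a change in $\sT$ as we wish. The proof of Lemma~\ref{lem_det} tolerates such a change, and the degrees are unaffected.
\end{remark}

With noisy data the series is regularized by stopping it early.

\begin{theorem}[Stability]
\label{thm_stab}
Let $n=3$, $\eta\in\A_M$ and $\|\tilde\phi-\phi\|\le\delta\le e^{-A_2}$. Let $N$ be the largest integer with $A_23^N\le\log(1/\delta)$. Then
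\[
\|\eta_N(\tilde\phi)-\eta\|_{H^{-1}}\le\frac C{\log(1/\delta)} .
\]
The degree of $\eta_N$ is at most $A\log^2(1/\delta)$.
\end{theorem}

\begin{proof}
The data are $\tau_N$-accurate, and (\ref{rate}) was proved for such data. By the choice of $N$, we have $3^{-N}\le3A_2/\log(1/\delta)$.
\end{proof}

No method of reconstruction has a smaller error, apart from the constant. This is a version of Mandache's instability~\cite{Mandache} in the norms used here. The proof uses the topological argument of Hobby and Rice~\cite{HR}.

\begin{proposition}
\label{prop_lower}
Let $n=2$ or $3$. For each $\delta\in(0,1/2)$ there is an absorption with $|\eta|\le1$ such that
\[
\|\phi[\eta]-\phi[-\eta]\|\le\delta , \qquad \|\eta\|_{H^{-1}}\ge\frac1{A\log(1/\delta)} .
\]
\end{proposition}

\begin{proof}
Let $v$ be a unit vector in $\R^{L+2}$. Cut $[a/2,a]$ into consecutive intervals of lengths $av_s^2/2$. Let $\eta_v(x)$ be the sign of $v_s$ when $|x|$ lies in the $s$th interval, and zero elsewhere. Let $w_l^\pm(|x|)Y(x/|x|)$ be the solution of the diffusion equation in $B_b$ with absorption $\pm\eta_v$, where $Y$ has degree $l$ and $w_l^\pm(b)=1$. Since $1\pm\eta_v\ge0$, the radial equation shows that $w_l^\pm(r)/r^l$ is positive and nondecreasing. Thus $0\le w_l^\pm(r)\le(r/b)^l$. The numbers
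\[
I_l(v)=\int_0^a\eta_v\,w_l^+w_l^-\,r^{n-1}dr
\]
are continuous odd functions of $v$. By the Borsuk--Ulam theorem, there is a $v$ for which $I_0=\cdots=I_L=0$. Take $\eta=\eta_v$. Then
\[
(\phi[\eta]-\phi[-\eta])(x_1,x_2)=2k^2\langle G_\eta(x_1,\cdot),\eta\,G_{-\eta}(\cdot,x_2)\rangle .
\]
Both Green's functions are bounded by $A$ on $\partial B_b$. Expanding them in spherical harmonics, we bound the right side by $A\sup_{l>L}|I_l|\le A(a/b)^{2L}$.

Let $f(x)$ be $\eta(x)$ times the distance from $|x|$ to the nearest endpoint of an interval. Then $\|f\|_{H^1}\le A$ and
\[
\int\eta f\ge A^{-1}\sum_s v_s^4\ge A^{-1}(L+2)^{-1} .
\]
It remains to take $L$ proportional to $\log(1/\delta)$.
\end{proof}

\section{Two Dimensions}

We identify $\R^2$ with $\mathbb C$ and use Bukhgeim's quadratic phase~\cite{Bukhgeim}. Fix $z\in B_b$, and put $\varphi(x)=(x-z)^2$ and $\psi(x)=\im x^2$. Let $\chi\in C_0^\infty$ be nonnegative and equal to one near $B_b$. All estimates below are uniform in $z$. Define
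\begin{equation}
\label{bukhgeim}
\Gamma^0(x,y)=\frac1{4\pi^2}\int\frac{e^{\tau(\varphi(x)-\varphi(w))}\,e^{\tau(\bar\varphi(w)-\bar\varphi(y))}}{(x-w)(\bar y-\bar w)}\,\chi(w)\,dw ,
\end{equation}
where $dw$ is area. Applying $\partial_x\bar\partial_x$ or $\bar\partial_y\partial_y$, we see that $\Gamma^0$ is a fundamental solution of $-\lap$ in each variable near $B_b$. We have $\Gamma^0=e^{\tau\varphi(x)}g^0e^{-\tau\varphi(y)}$, where
\[
g^0(x,y)=\frac1{4\pi^2}\int\frac{e^{2i\tau(\psi(y-z)-\psi(w-z))}}{(x-w)(\bar y-\bar w)}\,\chi(w)\,dw .
\]

To estimate $g^0$, we expand the square and integrate first in $x$ and $y$:
\[
\iint\chi(x)\chi(y)|g^0|^2dxdy=\frac1{16\pi^4}\iint P(w,v)\,e^{2i\tau\im(2(w-z)v+v^2)}\,dwdv ,
\]
where
\[
P(w,v)=\chi(w)\chi(w+v)\Big|\int\frac{\chi(w+x)}{x(\bar x-\bar v)}\,dx\Big|^2 .
\]
The function $P$ has compact support. It and its derivatives in $w$ are $O(1+\log^2|v|)$. The phase is linear in $w$, with gradient of length $4\tau|v|$. Integrating by parts in $w$, we obtain
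\begin{equation}
\label{HS2}
\|g^0\|_{L^2(B_b\times B_b)}^2\le A\int_{|v|\le A}\frac{1+\log^2|v|}{(1+\tau|v|)^3}\,dv\le A\tau^{-2}\log^2\tau .
\end{equation}

For large $\tau$ we may therefore define, on $L^2(B_b)$,
\[
g=(I+k^2g^0)^{-1}g^0=g^0-E , \qquad E=k^2g^0(I+k^2g^0)^{-1}g^0 ,
\]
and put $\Gamma=e^{\tau\varphi}ge^{-\tau\varphi}$. Then $\Gamma=\Gamma^0-k^2\Gamma^0\Gamma=\Gamma^0-k^2\Gamma\Gamma^0$. So $\Gamma$ is a fundamental solution of $-\lap+k^2$ in each variable, and (H2) holds by (\ref{HS2}). The kernel of $E$ is continuous, and
\[
|E(x,y)|\le A\|g^0(x,\cdot)\|_{L^2(B_b)}\|g^0(\cdot,y)\|_{L^2(B_b)} .
\]
Consequently $|E|\le A$ and $\int_{B_b}|E(x,x)|\,dx\le A\tau^{-2}\log^2\tau$.

To verify (H1), write
\[
S=(\Gamma^0-\Gamma^0|_{\tau=0})+(\Gamma^0|_{\tau=0}-G)-e^{\tau\varphi}Ee^{-\tau\varphi} .
\]
The middle term is continuous, because the logarithmic singularities cancel, and it depends on neither $\tau$ nor $z$. In the first term the integrand is bounded by $e^{A\tau}(|x-w|^{-1}+|y-w|^{-1})\chi(w)$. Hence that term is continuous and at most $e^{A\tau}$, which proves (H1). Its value at $y=x$ is
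\begin{equation}
\label{def_h}
h_z(x)=\frac1{4\pi^2}\int\frac{e^{2i\tau(\psi(x-z)-\psi(w-z))}-1}{|x-w|^2}\,\chi(w)\,dw .
\end{equation}
Denote the determinant (\ref{def_D}) by $D(z)$. It has order $O(\tau)$. By Lemma~\ref{lem_det}, for $\tau$-accurate data,
\begin{equation}
\label{D2}
D(z)=\beta\exp\big(H(z)+O(\tau^{-2}\log^2\tau)\big) , \qquad H(z)=\int q(x)h_z(x)\,dx ,
\end{equation}
where $\beta$ is independent of $\tau$ and $z$, and $C^{-1}\le|\beta|\le C$.

We need two facts about $H$. Let $K_\tau=(2\tau/\pi)e^{2i\tau\psi}$. Its Fourier transform is $e^{-i\xi_1\xi_2/4\tau}$, so convolution with $K_\tau$ is unitary on every Sobolev space, and its inverse is convolution with $\bar K_\tau$.

\begin{lemma}
\label{lemH}
For large $\tau$,
\begin{equation}
\label{lapH}
\|\lap H+K_\tau*q\|_{L^2(B_b)}\le C\tau^{-2} .
\end{equation}
There is a real function $U$, independent of $\tau$ and with $|U|\le C$, such that
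\begin{equation}
\label{szego2}
H(z)=-\frac{\log\tau}{2\pi}\int q+U(z)+O(\tau^{-1/4}) .
\end{equation}
\end{lemma}

\begin{proof}
The phase in (\ref{def_h}) is affine in $z$, with gradient of length $4\tau|x-w|$. Differentiating under the integral gives
\[
\lap_zh_z(x)=-K_\tau(x-z)\,(\bar K_\tau*\chi)(z) .
\]
Expanding the Fourier multiplier to first order shows that $\bar K_\tau*\chi=1+O(\tau^{-2})$ on $B_b$. This proves (\ref{lapH}).

With $v=x-w$ we have
\[
4\pi^2H(z)=\int\frac{dv}{|v|^2}\int q(x)\chi(x-v)\big(e^{4i\tau\im((x-z)v)-2i\tau\psi(v)}-1\big)\,dx .
\]
Put $\tilde q(\xi)=\int q(x)e^{4i\im((x-z)\xi)}dx$. This function is Lipschitz, bounded in $L^2$, and satisfies $\tilde q(-\xi)=\overline{\tilde q(\xi)}$.

In the region $|v|<\tau^{-3/4}$ we have $\chi(x-v)=1$, and dropping $\psi(v)$ costs $O(\tau^{-1/2})$. What remains is
\[
\int_{|\xi|<\tau^{1/4}}\frac{\tilde q(\xi)-\tilde q(0)}{|\xi|^2}\,d\xi
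=\int\frac{\tilde q(\xi)-\tilde q(0)\mathbf 1_{|\xi|<1}}{|\xi|^2}\,d\xi-\frac\pi2\,\tilde q(0)\log\tau+O(\tau^{-1/4}) ,
\]
where the tail is estimated by the Cauchy--Schwarz inequality. The integral on the right is real and bounded.

In the region $|v|>\tau^{-3/4}$ the term $-1$ contributes $-\frac{3\pi}2\tilde q(0)\log\tau$ plus a bounded real constant. For the other term, write $\chi$ as a Fourier integral and apply Plancherel's theorem. This shows that
\[
v\longmapsto\int q(x)\chi(x-v)e^{4i\tau\im((x-z)v)}dx
\]
has $L^2$ norm $O(\tau^{-1})$. By the Cauchy--Schwarz inequality its contribution is $O(\tau^{3/4}\tau^{-1})$. Adding the two regions gives (\ref{szego2}).
\end{proof}

\begin{theorem}[Determinant formula]
\label{thm_dyson}
Let $n=2$ and $\eta\in\A_M$. For large $\tau$, $D(z)$ has no zeros in $B_b$. For any continuous branch of its logarithm,
\[
k^2\eta(z)=-\lim_{\tau\to\infty}\lap_z\log\det\big(I+\sT\,\sS_{\tau,z}\big)
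\]
in $H^{-2}$ of the interior of $B_b$, and the error is $O(1/\tau)$.
\end{theorem}

\begin{proof}
By (\ref{D2}) and (\ref{lapH}), $-\lap\log D$ differs from $K_\tau*q$ by $O(\tau^{-2}\log^2\tau)$ in this norm. Since $|\hat K_\tau(\xi)-1|\le|\xi|^2/\tau$, we also have $\|K_\tau*q-q\|_{H^{-2}}\le C/\tau$.
\end{proof}

\begin{remark}
The leading term $K_\tau*q$ is the one that occurs in Bukhgeim's method. What the determinant shows is that the entire nonlinear remainder is the Laplacian of a uniformly small function.
\end{remark}

We now turn this formula into a series. Let $D_j=D(0)$ for $\tau=\tau_j=9^j$. Since $\log\tau_j$ is linear in $j$, (\ref{D2}) and (\ref{szego2}) give (\ref{three_scales}) with $\sigma=2$. Let $Q_N$ be defined by (\ref{start}) and (\ref{newton}). With $\tau=\tau_N$, put
\[
W(z)=-\sum_{r=1}^{N^3}\frac1r\Big(1-\frac{Q_ND(z)}N\Big)^r .
\]
Fix $a'\in(a,b)$ and a smooth function $\chi_1$, supported in the interior of $B_b$ and equal to one on $B_{a'}$. Define $k^2\eta_N$ by taking
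\begin{equation}
\label{def_eta2}
-\bar K_\tau*(\chi_1\lap W) ,
\end{equation}
removing its frequencies $|\xi|>\tau/N$, and passing to the real part. As before, $\eta_N=0$ for the finitely many $N$ for which this is not defined. When $\phi=0$ the function $W$ is constant, so $\eta_N$ has the form (\ref{partial}).

\begin{theorem}[Convergence and stability in the plane]
\label{thm_plane}
Let $n=2$. The polynomial $\eta_N$ has degree at most $AN^39^N$, and its coefficients do not depend on $M$. If $\eta\in\A_M$, $N\ge1$ and $\|\tilde\phi-\phi\|\le\exp(-A_29^N)$, then
\[
\|\eta_N(\tilde\phi)-\eta\|_{H^{-1}}\le CN9^{-N} .
\]
In particular, for every bounded absorption the series \textup{(\ref{series})} converges absolutely in $H^{-1}$ to $\eta$, and its partial sum of degree $d$ has error $O(d^{-1}\log^4d)$.
\end{theorem}

\begin{proof}
The bound on the degree follows from Lemma~\ref{division}, and we may assume that $N$ is large. By that lemma, (\ref{D2}) and (\ref{szego2}),
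\[
Q_ND(z)=e^{U(z)-U(0)}(1+o(1))
\]
uniformly in $z$. Hence $|1-Q_ND(z)/N|\le1-c/N$, and $W$ differs from the principal value of $\log(Q_ND(z)/N)$ by $O(Ne^{-cN^2})$. By (\ref{D2}), $W-H$ is a constant plus $O(N^2\tau^{-2})$. It follows from (\ref{lapH}) that
\begin{equation}
\label{inside}
\|\chi_1\lap W+\chi_1(K_\tau*q)\|_{H^{-2}}\le CN^2\tau^{-2} .
\end{equation}

Next we show that the cutoff $\chi_1$ loses little. We have $\lap K_\tau(z)=-16\tau^2|z|^2K_\tau(z)$. For $|x|\le a$ and $|z|\ge a'$ we also have $|z-x|^{-2}=\sum_{r,s\ge0}x^r\bar x^sz^{-r-1}\bar z^{-s-1}$. Therefore
\[
(1-\chi_1)(K_\tau*q)=-\frac1{16\tau^2}\sum_{r,s\ge0}\frac{1-\chi_1(z)}{z^{r+1}\bar z^{s+1}}\ \lap\big(K_\tau*(x^r\bar x^sq)\big) .
\]
The $H^{-2}$ norm of each summand is at most $C(1+r+s)^2(a/a')^{r+s}$. So the left side is $O(\tau^{-2})$ in $H^{-2}$. Together with (\ref{inside}), this shows that (\ref{def_eta2}) differs from $q$ by $O(N^2\tau^{-2})$ in $H^{-2}$.

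The frequencies $|\xi|\le\tau/N$ thus contribute $O(N/\tau)$ to the $H^{-1}$ error. The remaining frequencies of $q$ contribute at most $CN/\tau$.
\end{proof}

Remarks~\ref{rem_L2} and~\ref{rem_patch} apply in the plane as well, with $O(N^{-1})$ in place of $O(N^{-2})$ in the first. Stopping the series at the largest admissible $N$ gives the error $O(\log\log(1/\delta)/\log(1/\delta))$. By Proposition~\ref{prop_lower}, this is optimal up to the iterated logarithm.

\section{Scalar Waves}

The construction does not depend on the decay of diffuse waves. Consider
\[
\lap u+k^2(1+\eta)u=0 \quad\text{in }\R^3
\]
with the outgoing radiation condition. We now put $q=-k^2\eta$ and $G(x,y)=e^{ik|x-y|}/4\pi|x-y|$. The data are again given by (\ref{data}), but they are complex. In (\ref{def_eta}) we replace $k^2$ by $-k^2$.

\begin{theorem}
\label{thm_waves}
For every $k>0$, Theorems~\ref{thm_conv} and~\ref{thm_stab} hold for scalar waves, with $\eta_N$ a polynomial in $\phi$ and $\bar\phi$.
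\end{theorem}

\begin{proof}
The conjugate enters through (\ref{start}). The diffusion equation was used in four places.

First, we need $\|(I+qG)^{-1}\|\le C$. For bounded real $q$, the equation $u+Gqu=0$ has only the trivial solution, by Rellich's lemma and unique continuation~\cite[Ch.~8]{CK}. Thus $I+Gq$ and its transpose $I+qG$ are invertible. If the inverses were not uniformly bounded, there would be $\eta_j\in\A_M$ and unit vectors $v_j$ with $v_j+Gq_jv_j\to0$. Since $G$ is compact, a subsequence of $v_j$ would converge to a nonzero solution of $v+Gqv=0$, where $q$ is a weak-$*$ limit of the $q_j$. This is impossible.

Second, $k$ is replaced by $-ik$ in (\ref{radial}). Then $w_l(r)/r^l\to1$ as $l\to\infty$, uniformly on bounded sets. So the outer inequality in (\ref{truncation}) holds for large $L$.

Third, we need the densities $f_r$. Extend $u_r$ outside $\Omega$ by the outgoing solution with the same boundary values, and let $f_r$ be the jump of the normal derivative. Then $u_r=\int_{\partial\Omega}G(\cdot,x)f_r(x)\,dx$ in $\Omega$. Elliptic regularity gives $\|f_r\|_{L^2(\partial\Omega)}\le e^{AL}$.

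Finally, $k$ is replaced by $-ik$ in (\ref{faddeev}), (\ref{diagonal3}) and the definition of $\rho$. The path of integration runs from $-ik$ to $0$ and then to $\tau$. For imaginary $\lambda$ we have $|\sinh(\lambda t)/\lambda|\le|t|$, so the first bound in (\ref{modes}) holds there too. The rest of the argument is unchanged.
\end{proof}

\section{Discussion}

The conflict between convergence and accuracy described in~\cite{MS} can thus be removed. By Proposition~\ref{nogo} no single power series is exact, but a series of polynomials recovers every bounded absorption, and the forward problem never has to be solved for a trial medium. Since $\eta_N$ is linear in $\phi,\phi\otimes\phi,\dots$, the result also applies to a fluctuating medium. If $\eta$ is a random element of $\A_M$, taking expectations in (\ref{rate}) shows that the correlation functions of the data up to order $d$ determine the mean absorption, by a linear formula, with error $O(d^{-1/2})$.

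Our results have limits. They say nothing new about the convergence of the particular recursion in~\cite{MS}. The constants grow quickly with the contrast, and we have not tested the formulas numerically. In a computation one would divide by $D$ directly, since the polynomials $Q_N$ serve only to produce a series. The dependence on noise is optimal in three dimensions, but we have not proved that the rate in the degree is. It would be interesting to know whether polynomials of degree $d$, with coefficients of unrestricted size, can do better than $d^{-1/(n-1)}$. Other natural questions concern dimensions $n\ge4$, where $G$ is no longer Hilbert--Schmidt, and the Maxwell equations.

\begin{thebibliography}{99}

\bibitem{Alessandrini} G. Alessandrini, Stable determination of conductivity by boundary measurements, Appl. Anal. 27 (1988), 153--172.

\bibitem{AU} H. Ammari and G. Uhlmann, Reconstruction of the potential from partial Cauchy data for the Schr\"odinger equation, Indiana Univ. Math. J. 53 (2004), 169--183.

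\bibitem{Arridge} S. R. Arridge, Optical tomography in medical imaging, Inverse Problems 15 (1999), R41--R93.

\bibitem{Bukhgeim} A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, J. Inverse Ill-Posed Probl. 16 (2008), 19--33.

\bibitem{CW} C. I. C\^arstea and J.-N. Wang, Uniqueness for the inverse Schr\"odinger problem in the plane with $L^p$ potentials, $p>1$, arXiv:2609.28046.

\bibitem{CK} D. Colton and R. Kress, Inverse Acoustic and Electromagnetic Scattering Theory, 2nd ed., Springer, 1998.

\bibitem{Dyson} F. J. Dyson, Fredholm determinants and inverse scattering problems, Comm. Math. Phys. 47 (1976), 171--183.

\bibitem{Faddeev} L. D. Faddeev, Increasing solutions of the Schr\"odinger equation, Sov. Phys. Dokl. 10 (1966), 1033--1035.

\bibitem{Feiz} A. Feizmohammadi, The planar Calder\'on problem for $L^p$ potentials, arXiv:2609.28047.

\bibitem{GH} H. Garde and N. Hyv\"onen, Series reversion in Calder\'on's problem, Math. Comp. 91 (2022), 1925--1953.

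\bibitem{GMZ} F. Gesztesy, M. Mitrea and M. Zinchenko, Variations on a theme of Jost and Pais, J. Funct. Anal. 253 (2007), 399--448.

\bibitem{HN} G. M. Henkin and R. G. Novikov, The $\bar\partial$-equation in the multidimensional inverse scattering problem, Russian Math. Surveys 42 (1987), 109--180.

\bibitem{HR} C. R. Hobby and J. R. Rice, A moment problem in $L_1$ approximation, Proc. Amer. Math. Soc. 16 (1965), 665--670.

\bibitem{HS} J. G. Hoskins and J. C. Schotland, Analysis of the inverse Born series: an approach through geometric function theory, Inverse Problems 38 (2022), 074001.

\bibitem{JostKohn} R. Jost and W. Kohn, Construction of a potential from a phase shift, Phys. Rev. 87 (1952), 977--992.

\bibitem{JostPais} R. Jost and A. Pais, On the scattering of a particle by a static potential, Phys. Rev. 82 (1951), 840--851.

\bibitem{KR} K. Knudsen and A. K. Rasmussen, Direct regularized reconstruction for the three-dimensional Calder\'on problem, Inverse Probl. Imaging 16 (2022), 871--894.

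\bibitem{Mandache} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, Inverse Problems 17 (2001), 1435--1444.

\bibitem{MOS} V. A. Markel, J. A. O'Sullivan and J. C. Schotland, Inverse problem in optical diffusion tomography. IV. Nonlinear inversion formulas, J. Opt. Soc. Am. A 20 (2003), 903--912.

\bibitem{MMS} R. McNeill, S. Moskow and J. C. Schotland, Forward and inverse Born series for scattering problems with second harmonic generation, arXiv:2611.38949.

\bibitem{MS} S. Moskow and J. C. Schotland, Convergence and stability of the inverse scattering series for diffuse waves, Inverse Problems 24 (2008), 065005.

\bibitem{Nachman} A. I. Nachman, Reconstructions from boundary measurements, Ann. of Math. 128 (1988), 531--576.

\bibitem{Novikov} R. G. Novikov, Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$, Funct. Anal. Appl. 22 (1988), 263--272.

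\bibitem{Simon} B. Simon, Trace Ideals and Their Applications, 2nd ed., American Mathematical Society, 2005.

\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, Ann. of Math. 125 (1987), 153--169.

\end{thebibliography}

\end{document}
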